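# Edge sheet and edge ordering of a dipolar quantum gas in a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytically the edge phases of a dipolar Bose-Einstein condensate in a box, so far known from simulations and from a recent experiment. For any convex box, the ground state of the three-dimensional extended Gross-Pitaevskii theory has a macroscopic limit in which a finite fraction of the atoms forms a sheet on the wall. In a circular box we determine the thickness of this edge. We prove that it breaks rotational symmetry while the bulk remains unmodulated, and that the modulation develops for $\epsilon_{dd}-1$ of order $(\hbar\omega_z/\mu)^{4/3}$, parametrically below the roton threshold of the bulk. In narrow boxes almost all the atoms move to the wall and follow the charge distribution of a conductor, with explicit power laws at the vertices of a polygon. In wide boxes the coarse-grained density becomes uniform, whatever the shape.

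---

***Introduction.*** Optical boxes give access to nearly uniform quantum gases, because with short-range forces a wall perturbs the density only over a healing length [1]. Dipolar gases behave differently. Aligned dipoles repel each other in the plane and pile up against the wall, as found in the mean-field calculations of Ref. [2].

Roccuzzo, Stringari and Recati [3] solved numerically the extended Gross-Pitaevskii equation (eGPE) in a box. They found an edge that can hold most of the atoms and that becomes supersolid or crystalline around a superfluid bulk. They also found strong accumulation at the vertices of polygons, and boundary effects that persist in their largest systems. Later simulations showed that steep walls become unstable before the bulk does [4]. The accumulation and its azimuthal modulation have now been observed with erbium [5]. That work also derives the profile of an unmodulated gas very close to the wall and very far from it.

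It is natural to ask whether these edge phases survive in a macroscopic system, and which laws govern them. Here we answer both questions for the global minimizers of the eGPE energy, with no variational ansatz and no dimensional reduction. The main result is the existence of ground states with a modulated edge and an unmodulated bulk. To our knowledge this had not been proved. The results are stated below and proved in the Supplemental Material.

***The Model.*** We consider $N$ atoms of mass $m$, polarized along $z$. They are confined along $z$ by a harmonic potential of frequency $\omega_z$, and in the plane by hard walls. The ground state minimizes the eGPE energy [6]

$$
E=\int d\mathbf r\Big[\frac{\hbar^2}{2m}|\nabla\Psi|^2+\frac{m\omega_z^2z^2}{2}|\Psi|^2+\frac g2|\Psi|^4+\frac12|\Psi|^2\,V_{dd}*|\Psi|^2+\frac25\gamma|\Psi|^5\Big].\tag{1}
$$

Here $\gamma>0$ is the Lee-Huang-Yang (LHY) coefficient. The dipolar potential has Fourier transform $g_{dd}(3k_z^2/k^2-1)$, with $g_{dd}=\epsilon_{dd}\,g=4\pi\hbar^2a_{dd}/m$.

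We measure lengths in units of

$$
H=(12\pi Na_{dd}\ell_z^4)^{1/5},\qquad \ell_z=\sqrt{\hbar/m\omega_z},\tag{2}
$$

the density in units of $N/H^3$, and the energy in units of $Nm\omega_z^2H^2$. We write $\mathbf r=(\mathbf x,z)$ and $\mathbf k=(\mathbf q,k_z)$. In these units the box is a bounded open convex set $\Omega$ containing the origin, the density $n$ has unit integral, and the energy is

$$
\mathcal E[n]=\frac{\varepsilon^2}{2}I[n]+\mathcal F[n]+\int W(n),\qquad I[n]=\int|\nabla\sqrt n|^2,\tag{3}
$$

$$
\mathcal F[n]=\frac12\int z^2n+D[n],\qquad D[n]=\frac12\int\frac{d^3k}{(2\pi)^3}\frac{k_z^2}{k^2}|\hat n|^2,\qquad W(n)=-\frac\delta2n^2+\frac25\lambda n^{5/2}.\tag{4}
$$

The term $D$ is the magnetostatic energy, familiar from the Thomas-Fermi theory of harmonic traps [7]. The parameters are

$$
\varepsilon=\frac{\ell_z^2}{H^2},\qquad \delta=\frac{1-\epsilon_{dd}^{-1}}{3},\qquad \lambda=\frac{\gamma}{3g_{dd}}\sqrt{\frac N{H^3}}.\tag{5}
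$$

Together with the size of $\Omega$, they can be varied independently through $N$, $\omega_z$, the scattering length and the size of the box. For $\Omega$ of order one, $\varepsilon$ is of order $\hbar\omega_z/\mu$, where $\mu$ is the chemical potential. The circular box of Ref. [3] with $10^5$ dysprosium atoms has $H\simeq6.3\,\mu$m, $\varepsilon\simeq0.016$ and radius $1.6H$.

For $\delta>0$ the local energy describes a liquid of density $n_*=(5\delta/6\lambda)^2$ and binding energy $\beta=\delta n_*/6$:

$$
W(n)+\beta n=\beta n\,(1-y)^2(1+2y)\ge0,\qquad y=\sqrt{n/n_*}.\tag{6}
$$

For $\delta\le0$ we set $\beta=0$.

***Edge sheet.*** The energy $\mathcal F$ remains finite for densities concentrated on a vertical surface. We therefore minimize it over all probability measures on $\overline\Omega\times\mathbb R$.

**Result 1.** *$\mathcal F$ has a unique minimizer $\nu$. If $\varepsilon,\delta,\lambda,\beta\to0$ at fixed $\Omega$, the ground states converge weakly to $\nu$. Moreover*

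$$
\nu=n_0+\sigma .\tag{7}
$$

*On almost every vertical line, the bulk density $n_0$ consists of disjoint parabolic caps $\frac12[h^2-(z-z_c)^2]_+$. The measure $\sigma$ is carried by the wall, and its mass $f$ is strictly positive.*

The edge is thus a macroscopic component of the gas. Its fraction $f$ depends only on the shape of the box and on its size in units of $H$. Singular layers on a hard wall are known for Coulomb and Riesz gases [8]. Here the layer is needed because a bulk density alone cannot balance the lateral magnetostatic pressure.

***Circular box potential.*** Let $\Omega$ be a disk of radius $R$. To resolve the sheet we set

$$
t=\varepsilon^{2/3},\qquad \delta=\kappa t^2,\qquad \lambda=\lambda_0t^{5/2},\tag{8}
$$

and let $\varepsilon\to0$ at fixed $R$, $\kappa\ge0$ and $\lambda_0>0$. Along this sequence $N\propto\varepsilon^{-14/3}$. We denote by $\bar n$ the angular average of $n$, and by $f_A$ the fraction of atoms within a distance $At$ of the wall. We also introduce the contrast

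$$
\mathcal C=t\int(n-\bar n)^2 .\tag{9}
$$

It is of order one for a fully modulated layer of thickness $t$ and density $1/t$. For $\epsilon_{dd}\le1$ it vanishes identically.

**Result 2.** *Every sequence of ground states in the limit (8) has the following properties.*

*(i) The edge has thickness of order $t$. With $C$ independent of $A$, one has $f_A\le CA^2$ for $A\le1$, and $\limsup|f_A-f|\le CA^{-1/5}$ for $A\ge1$.*

*(ii) One always has $\mathcal C\le C\kappa^2/\lambda_0^2$, with $C$ universal. There are $\kappa_0,c>0$, depending only on $R$ and $\lambda_0$, such that for $\kappa>\kappa_0$*

$$
\liminf\mathcal C\ge c\kappa^2,\qquad \liminf\int|n-\bar n|\ge c .\tag{10}
$$

*(iii) The bulk is unmodulated for every $\kappa$. For all $R'<R$,*

$$
\int_{|\mathbf x|<R'}|n-n_0|\,d\mathbf r\to0 .\tag{11}
$$

The profile $n_0$ is rotationally symmetric, and it is nonzero at least for large $R$ (Result 3). For $\kappa>\kappa_0$, therefore, a finite fraction of all the atoms takes part in an azimuthal modulation, and this modulation is located at the edge. This is the coexistence seen in Ref. [3].

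In physical units the edge thickness is of order $\ell_z^{4/3}H^{-1/3}$. The contrast rises from zero to order one on the scale

$$
\epsilon_{dd}-1\sim\varepsilon^{4/3}\propto N^{-2/7}.\tag{12}
$$

By comparison, the roton instability of the infinite Thomas-Fermi layer requires $\epsilon_{dd}-1\sim\varepsilon$ [9].

Property (iii) goes beyond linear stability, since it also excludes the nucleation of dense droplets in the bulk. Such droplets have the same binding energy as those on the wall. In the dilute bulk, however, their magnetostatic energy is screened only at large distance, and it is larger by a factor $\ln(1/\varepsilon)$. Logarithms of this kind are known from dilute two-phase patterns in superconductors [10].

***Polygonal box potentials.*** The dependence on the shape becomes explicit when the box is narrow or wide compared with $H$. Let $\Omega=L\Omega_1$, with $\Omega_1$ fixed. For a given physical box, $L\propto N^{-1/5}$.

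Let $\xi$ be the logarithmic equilibrium measure of $\overline\Omega_1$. This is the distribution of a unit charge on a conducting cylinder of cross section $\Omega_1$.

**Result 3.** *For $L\to0$,*

$$
1-f\le CL^2\ln^2(1/L),\tag{13}
$$

*and the column density of $\nu$, rescaled to $\Omega_1$, converges weakly to $\xi$. For $L\to\infty$, $f\to0$ and the rescaled column density converges weakly to a constant.*

At large atom number the gas thus empties its interior. The density of $\xi$ is proportional to the boundary derivative of the conformal map from the exterior of $\Omega_1$ to the exterior of a disk [11]. At a distance $d$ from a vertex of a regular polygon with $p$ sides, this gives

$$
\frac{d\xi}{dl}\propto d^{-2/(p+2)},\tag{14}
$$

where $l$ is the arc length. The exponents are $-2/5$, $-1/3$, $-2/7$ and $-1/4$ for the triangle, square, pentagon and hexagon considered in Ref. [3].

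Result 3 also shows that $L$ controls the approach of the coarse-grained profile to the thermodynamic limit. The largest disk of Ref. [3], with $2\times10^6$ atoms, has radius $1.9H$. In these units it is hardly wider than the one with $10^5$ atoms, which suggests why boundary effects remain so strong there.

***Bulk modulation.*** When $\epsilon_{dd}>1$ is kept fixed, the bulk also breaks up, but the coarse-grained profile is unchanged.

**Result 4.** *Fix $\Omega$ and $\epsilon_{dd}>1$. Let first $\varepsilon\to0$ and then $\lambda\to0$, so that $n_*\to\infty$. The ground states converge weakly to the same measure $\nu$, and*

$$
\int n\,\big(1-\sqrt{n/n_*}\big)^2\to0 .\tag{15}
$$

Almost all the atoms, in the bulk as well as on the edge, then belong to dense domains that fill a vanishing volume. The edge fraction is still $f$, independently of $\epsilon_{dd}$.

In conclusion, we have shown that the edge of a box-trapped dipolar gas survives in a macroscopic limit and can order while the bulk does not. We have obtained the scaling of its thickness and of the onset of its modulation, and its distribution along the wall of a narrow box.

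These results are asymptotic and assume an ideal wall. The constants are not optimized, and the convergence in Eq. (11) may be slow because it rests on a logarithm. We have not computed the superfluid fraction of the modulated edge, so the analysis does not separate the supersolid from the droplet crystal. This distinction and the geometry of the bulk lattice are natural subjects for further work.

---

# Supplemental Material

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $D[\rho]=\frac12\langle\rho,\rho\rangle$ and define

$$
\Delta\phi_\rho=\partial_z\rho,\qquad u_\rho=\partial_z\phi_\rho .
$$

Then $\|u_\rho\|_2^2\le\|\nabla\phi_\rho\|_2^2=2D[\rho]$.

We use two standard facts [12]. First, $I$ is convex and homogeneous of degree one. Hence $I[\theta*\rho]\le\min(I[\theta],I[\rho])$ when $\theta$ and $\rho$ have mass at most one. Second, the gradient of a Sobolev function vanishes almost everywhere on its zero set.

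Ground states of (3) exist by the direct method, since $D\ge0$, $W\ge-\beta n$, and the confinement provides compactness.

## A. The limiting profile

**Existence and convergence.** The trap makes minimizing sequences of $\mathcal F$ tight, and $D$ is lower semicontinuous by Fatou's lemma. Since $k_z^2/k^2>0$ almost everywhere, $\mathcal F$ is strictly convex. There is thus a unique minimizer $\nu$. Put

$$
\mathcal F_0=\mathcal F[\nu],\qquad u=u_\nu,\qquad \mu=\tfrac12\!\int z^2d\nu+2D[\nu]\le2\mathcal F_0,\qquad w=\tfrac12z^2+u-\mu .
$$

For a normalized density $n\in L^2$, expanding the square gives

$$
\mathcal F[n]-\mathcal F_0=\int wn+D[n-\nu].\tag{S1}
$$

Minimality along $(1-\tau)\nu+\tau n$ implies $w\ge0$ almost everywhere in $\Omega\times\mathbb R$.

A horizontal dilation by a factor $\tau$ changes $D[\rho]$ into

$$
\frac12\int\frac{d^3k}{(2\pi)^3}\frac{k_z^2}{q^2+\tau^2k_z^2}|\hat\rho|^2.\tag{S2}
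$$

Let $\theta_\eta=\theta^\perp_\eta(\mathbf x)\,\theta^z_\eta(z)$ be a mollifier of width $\eta$. We take it radial in $\mathbf x$ and even in $z$, with a smooth square root compactly supported in $|\mathbf x|,|z|<\eta$. Define $S_\eta\rho$ by convolving $\rho$ with $\theta_\eta$ and then contracting horizontally by $(1+c_0\eta)^{-1}$, where $1/c_0=\mathrm{dist}(0,\partial\Omega)$. By convexity of $\Omega$ the result is an admissible density. By (S2),

$$
\mathcal F[S_\eta\rho]\le\tfrac12\!\int z^2d\rho+C\eta^2+(1+c_0\eta)^2D[\theta_\eta*\rho],\qquad I[S_\eta\rho]\le C\eta^{-2}.\tag{S3}
$$

In the limit of Result 1, the trial density $S_\eta\nu$ gives $\limsup\min\mathcal E\le\mathcal F_0+C\eta$ for every small $\eta$. Since $\mathcal E\ge\mathcal F-\beta$, the ground states are a minimizing sequence for $\mathcal F$. They therefore converge weakly to $\nu$.

**A localization identity.** We shall compare a density with its local average, a device related to the mean-value arguments of Ref. [13]. Let $j_\eta(\mathbf r)=\eta^{-3}j(\mathbf r/\eta)$ be a radial mollifier with a smooth square root supported in the unit ball. Put $b=\frac12\int z^2j$, and define

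$$
\hat U_\eta=\frac{1-\hat j_\eta}{k^2},\qquad \mathcal B_\eta[\rho]=\int\frac{d^3k}{(2\pi)^3}\,k_z^2\,\hat U_\eta\,|\hat\rho|^2 .
$$

The function $\hat U_\eta$ is comparable to $(\eta^{-2}+k^2)^{-1}$, and $\hat U_\eta/\eta^2\to b$ pointwise. By Newton's theorem $U_\eta$ vanishes for $r>\eta$. It obeys $|\nabla^iU_\eta|\le Cr^{-1-i}$ for $i\le2$.

Let $\chi\in C_c^\infty(\Omega)$ depend only on $\mathbf x$, with $0\le\chi\le1$. Symmetrizing the double integral gives

$$
\langle\rho,\chi^2\rho-j_\eta*(\chi^2\rho)\rangle=\mathcal B_\eta[\chi\rho]+\mathcal R,\tag{S4}
$$

$$
\mathcal R=\frac12\iint U_\eta(\mathbf r-\mathbf r')\,[\chi(\mathbf x)-\chi(\mathbf x')]^2\,\partial_z\rho(\mathbf r)\,\partial_z\rho(\mathbf r').
$$

The identity extends from smooth $\rho$ to all $\rho$ with finite $D$, because each term is continuous in $\partial_z\rho\in H^{-1}$.

Write $\partial_z\rho=\nabla\cdot\mathbf F$ with $\mathbf F=\nabla\phi_\rho$, and integrate by parts in both variables. The resulting kernel is bounded by $C/|\mathbf r-\mathbf r'|$ and has range $\eta$. Hence $|\mathcal R|\le C\eta^2\|\mathbf F\|_2^2$. For $\mathbf F\in C_c^\infty$, the original expression gives $\mathcal R=O(\eta^4)$. By density,

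$$
\mathcal R=o(\eta^2)\quad\text{whenever } D[\rho-\nu]\to0\text{ as }\eta\to0.\tag{S5}
$$

**The bulk.** For small $\eta$ and $0\le\tau\le1$, the measure $\nu+\tau[j_\eta*(\chi^2\nu)-\chi^2\nu]$ is admissible. The first variation at $\tau=0$, with (S4) and (S5), gives

$$
\mathcal B_\eta[\chi\nu]\le b\eta^2\int\chi^2d\nu+o(\eta^2).
$$

By Fatou's lemma, $\partial_z(\chi\nu)\in L^2$. The singular part of $\chi\nu$ is then invariant under vertical translations. Having finite mass, it vanishes.

Inside the box, $\nu$ therefore has a density $n_0$, which is continuous on almost every vertical line. Removing a bounded portion of $n_0$ and renormalizing shows that $w=0$ almost everywhere on $\{n_0>0\}$.

Inside the box we also have $\Delta w=1+\partial_z^2n_0$. For $\zeta\in C_c^\infty(\mathbb R)$, the function $w_\zeta(\mathbf x)=\int\zeta w\,dz$ satisfies

$$
\Delta_{\mathbf x}w_\zeta=\int[\zeta+\zeta''(n_0-w)]\,dz\in L^2_{\rm loc}(\Omega).
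$$

Thus $w_\zeta\in H^2_{\rm loc}$, and its Laplacian vanishes almost everywhere on its zero set. For almost every $\mathbf x$ such that $n_0(\mathbf x,\cdot)>0$ on the support of $\zeta$, it follows that $\int(\zeta+\zeta''n_0)\,dz=0$. A countable dense family of functions $\zeta$ gives $\partial_z^2n_0=-1$ wherever $n_0>0$. These are the parabolic caps.

On a cap of half-width $h$, the vertical integrals are

$$
\int n_0=\int|\partial_zn_0|^2=\tfrac23h^3,\quad \int n_0^2=\tfrac4{15}h^5,\quad\int|\partial_zn_0|^4=\tfrac25h^5,\quad\int z^2n_0\ge\tfrac2{15}h^5 .
$$

Summing over the caps,

$$
n_0\in L^2,\qquad\partial_zn_0\in L^2\cap L^4,\qquad\|\partial_z(\chi n_0)\|_2^2=\int\chi^2n_0 .\tag{S6}
$$

**The sheet.** Suppose that $f=0$. Then $\nu=n_0$, and (S6) gives $u\in H^1(\mathbb R^3)$. Since $w=0$ on $\{n_0>0\}$, we have $n_0\nabla_{\mathbf x}u=0$ almost everywhere. On the other hand, differentiating (S2) at $\tau=1$ gives

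$$
\int n_0\,\mathbf x\cdot\nabla_{\mathbf x}u=-\int\frac{d^3k}{(2\pi)^3}\frac{k_z^4}{k^4}|\hat n_0|^2<0 .
$$

This identity holds for the mollified density and passes to the limit, because $n_0$ and $\nabla u$ are in $L^2$ and $\Omega$ is bounded. The contradiction completes the proof of Result 1.

**Two elementary bounds.** Let $\varphi(\mathbf x)$ be Lipschitz with compact support, and let $G(k)=\int\varphi\,e^{-ikz}d\rho$. The Cauchy-Schwarz inequality in $\mathbf q$ gives

$$
\int\frac{k^2|G(k)|^2}{1+k^2}\,dk\le C\|\varphi\|_{H^1}^2D[\rho].\tag{S7}
$$

If $|G'|\le\Lambda$ and $|G(0)|\le2\Lambda$, then $|G|\ge|G(0)|/2$ for $|k|\le|G(0)|/2\Lambda$. Hence

$$
|G(0)|^5\le C\Lambda^3\int_{-1}^1k^2|G|^2dk .\tag{S8}
$$

## B. The edge in a circular box

By uniqueness, $\nu$ is rotationally symmetric. Thus $\sigma=s\otimes\xi$, where $s$ is a measure in $z$ of mass $f$, and $\xi$ is here the uniform probability measure on the circle $|\mathbf x|=R$.

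**Regularity of the sheet.** The inequality $\mathcal F_0\le\mathcal F[S_\eta\nu]$ and (S3) give

$$
D[\nu]-D[\theta_\eta*\nu]\le C\eta .
$$

The left side is a nonnegative quadratic form in $\nu$, with weight $(1-\hat\theta_\eta^2)k_z^2/k^2$. By (S6) its value on $n_0$ is $O(\eta^2)$, so its value on $\sigma$ is $O(\eta)$. Keeping only $q>1/\eta$, where $1-\hat\theta_\eta^2\ge c$, we obtain

$$
\int dk_z\,k_z^2|\hat s|^2\;\frac1\eta\int_{1/\eta}^\infty\frac{J_0(qR)^2\,q\,dq}{q^2+k_z^2}\le C .
$$

The last factor, including $1/\eta$, tends to $1/\pi R$. By Fatou's lemma, $s$ is a function in $H^1(\mathbb R)$. In particular it is bounded.

**Energy bounds.** We take $S_t\nu$ as a trial density. Its sheet part is bounded by $C/t$. For its bulk part, $n_0\in L^2$ gives

$$
\int(\theta_\eta*n_0)^{5/2}\le C\eta^{-3/4}.\tag{S9}
$$

Since $\varepsilon^2=t^3$, it follows from (S3) that $\min\mathcal E\le\mathcal F_0+Ct$. We also have $W(n)\ge\frac15\lambda n^{5/2}-Ctn$. By (S1), every ground state therefore obeys

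$$
\varepsilon^2I[n]+\lambda\int n^{5/2}+\int wn+D[n-\nu]\le Ct,\qquad\|n\|_2^2\le C/t .\tag{S10}
$$

The last bound follows from Hölder's inequality $\|n\|_2^6\le\|n\|_1\|n\|_{5/2}^5$.

**Thickness.** Since $\sqrt n$ vanishes on the wall, the radial Poincaré inequality gives $f_A\le CA^2t^2I[n]\le CA^2$.

Next let $\varphi$ be radial and piecewise linear. We take it equal to one for $R-At\le|\mathbf x|\le R$, and to zero for $|\mathbf x|\le R-2At$ and for $|\mathbf x|\ge R+1$. Then $\|\varphi\|_{H^1}^2\le C/(At)$. Equations (S7), (S8) and (S10), applied to $\rho=n-\nu$, give

$$
\Big|\int\varphi\,n-\int\varphi\,d\nu\Big|\le CA^{-1/5}.
$$

Moreover $\int\varphi\,d\nu\to f$. Using this for $A$ and for $A/2$ bounds $f_A$ from both sides and proves Result 2(i).

**Upper bound on the contrast.** All the terms of $\mathcal E$ except $-\frac\delta2\int n^2$ are convex and rotationally invariant. The LHY term is uniformly convex. Therefore

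$$
0\le\mathcal E[\bar n]-\mathcal E[n]\le\frac\delta2\|n-\bar n\|_2^2-c\lambda\|n-\bar n\|_{5/2}^{5/2}.\tag{S11}
$$

For $\delta\le0$ this forces $n=\bar n$. For $\delta>0$, combining it with the same Hölder inequality gives

$$
\mathcal C\le C(\kappa/\lambda_0)^2\|n-\bar n\|_1\le2C(\kappa/\lambda_0)^2.\tag{S12}
$$

**A modulated trial state.** In the rest of this section the constants do not depend on $\kappa$. We let $t\to0$ at fixed large $\kappa$.

Let $\xi_M$ consist of $M=\lceil1/t\rceil$ equal masses, equally spaced on the circle. We use the trial density $S_\eta(n_0+s\otimes\xi_M)$, with $\eta=A_1t/\kappa$ and $A_1$ to be fixed. For large $\kappa$ its $M$ columns do not overlap.

Let $\mathcal I$ be the planar energy with kernel $-\ln|\mathbf x-\mathbf x'|$. The product of the distances from one of the $M$ points to all the others is $MR^{M-1}$. Newton's theorem then gives

$$
\mathcal I[\theta^\perp_\eta*\xi_M]=-\ln R+\frac1M\Big(\ln\frac R{M\eta}+\text{const}\Big).
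$$

Also $\mathcal I[\theta^\perp_\eta*\xi]\ge-\ln(R+\eta)$, since this is the least energy of a unit charge in a disk of radius $R+\eta$ [11].

The difference $\xi_M-\xi$ has zero angular average. It is therefore orthogonal to symmetric measures, both for $\mathcal I$ and, after multiplication by $s$, for $D$. Using $k^2\ge q^2$, we find that the modulation adds to $D$ at most

$$
\frac{\|s'\|_2^2}{4\pi}\,\mathcal I[\theta^\perp_\eta*(\xi_M-\xi)]\le Ct\ln\kappa .
$$

The columns have density of order $1/(M\eta^2)\simeq\kappa^2/(A_1^2t)$. Since $s\ne0$, and using (S9) for the bulk part,

$$
\int W\le\kappa^3t\,\big(-cA_1^{-2}+CA_1^{-3}\big)+o(t).
$$

We fix $A_1$ large enough to make the bracket negative. By (S3) the kinetic energy is at most $C\kappa^2t$. Hence, for some $c_1>0$,

$$
\mathcal E[n]\le\mathcal F_0-c_1\kappa^3t+C\kappa^2t+o(t).\tag{S13}
$$

**Symmetric states bind less.** Let $P(z)=\int n\,d\mathbf x$. Equation (S7), with $\varphi=1$ on $\Omega$, together with $|\hat P|\le1$, gives $\|P\|_2\le C$. The slices with $P>A$ thus carry a mass at most $C/A$. The mass in $|\mathbf x|\le r_0$ is asymptotically at most $\nu(|\mathbf x|\le r_0)$, which vanishes as $r_0\to0$.

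On these two sets we use $W(\bar n)\ge-\beta\bar n$, where $\beta=25\kappa^3t/(216\lambda_0^2)$. We can choose $A$ and $r_0$, independently of $\kappa$, so that their contribution is at least $-c_1\kappa^3t/2$.

On the remaining slices put $T(z)=\int|\nabla_{\mathbf x}\sqrt{\bar n}|^2d\mathbf x$. Integrating radially from the wall gives $\bar n\le\sqrt{PT}/(\pi r_0)$ for $|\mathbf x|>r_0$. Therefore

$$
\frac{\varepsilon^2}2T-\frac\delta2\int_{|\mathbf x|>r_0}\bar n^2\,d\mathbf x\ \ge\ -\frac{\delta^2P^3}{8\pi^2r_0^2\varepsilon^2}\ \ge\ -C\kappa^2t\,P .
$$

Since $\mathcal F[\bar n]\ge\mathcal F_0$, we obtain

$$
\mathcal E[\bar n]\ge\mathcal F_0-\tfrac12c_1\kappa^3t-C\kappa^2t .
$$

For large $\kappa$, comparison with (S13) gives $\mathcal E[\bar n]-\mathcal E[n]\ge c_1\kappa^3t/4$. Then (S11) yields $\mathcal C\ge c_1\kappa^2/2$, and (S12) yields $\|n-\bar n\|_1\ge c$. This proves Result 2(ii).

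## C. The bulk in a circular box

A modulation of the bulk would cost an energy of order $\varepsilon=t^{3/2}$. This is much smaller than the edge energy in (S10), so a local estimate is needed.

Fix $\chi$ as in Sec. A and a number $0<\alpha\le1$. Put

$$
\eta=\alpha\sqrt\varepsilon=\alpha t^{3/4},\qquad v=\chi n,\qquad n_\chi=\chi^2n,\qquad\mathcal B=\mathcal B_\eta[v],\qquad\mathcal L=\lambda\int\chi^2n^{5/2}.
$$

Constants may depend on $\chi$, $\alpha$ and $\kappa$.

**Vertical confinement.** The potential $u_{n_0}$ is the convolution of $\partial_zn_0$ with a kernel bounded by $C/r^2$. This kernel is in $L^{4/3}$ for $r<1$ and in $L^2$ for $r>1$. By (S6), $u_{n_0}$ is bounded. The potential $u_\sigma$ is bounded away from the wall.

There is thus a $Z$ such that $w\ge1$ for $|z|>Z$ on the support of $\chi$. In this region $\chi n_0=0$, and (S10) gives

$$
\int_{|z|>Z}v\le Ct .\tag{S14}
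$$

We claim that, for every weight with $0\le p(q)\le C(\eta^{-2}+q^2)^{-1}$,

$$
\int p\,|\hat v|^2d^3k\le C\mathcal B+Ct^2\int p\,d^2q .\tag{S15}
$$

Let $k_0=\pi/8Z$. For $|k_z|\ge k_0$ we have $p\le Ck_z^2\hat U_\eta$. For smaller $k_z$, split $v$ at $|z|=Z$. The Cauchy-Schwarz inequality for the inner part and (S14) for the outer part give, at each $\mathbf q$,

$$
\int_{|k_z|<k_0}|\hat v|^2dk_z\le\frac{4k_0Z}\pi\int|\hat v|^2dk_z+Ct^2 .
$$

The prefactor equals $1/2$, so the first term can be absorbed. This proves (S15).

**A local inequality.** Let $V=z^2/2+u_n+W'(n)$, and let $\mu_\varepsilon$ be the chemical potential of the ground state. Minimality and the convexity of $I$ imply

$$
\frac{\varepsilon^2}2I[\rho]+\int(V-\mu_\varepsilon)\rho\ge0
$$

for every admissible $\rho\ge0$, of any mass. For $\rho=n_\chi$, the stationary eGPE multiplied by $\chi^2\sqrt n$ shows that the left side equals $\frac{\varepsilon^2}2\int|\nabla\chi|^2n$. Subtracting the inequality for $\rho=j_\eta*n_\chi$, we get

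$$
\frac{\varepsilon^2}2\big(I[n_\chi]-I[j_\eta*n_\chi]\big)+\int V\,(n_\chi-j_\eta*n_\chi)\le C\varepsilon^2 .
$$

Consider the terms of $V$ in turn. The trap contributes $-b\eta^2\int n_\chi$. The magnetostatic term contributes $\mathcal B+o(\varepsilon)$, by (S4), (S5) and (S10). The attraction contributes at least $-\delta\int v^2$.

For the LHY term we use $j_\eta*n_\chi\le(\chi^2+C\eta)\,j_\eta*n$, Young's inequality and (S10). Its contribution is at least

$$
\tfrac25\mathcal L-\tfrac25\lambda\int\chi^2(j_\eta*n)^{5/2}-C\eta t ,
$$

where $\eta t=o(\varepsilon)$. To bound the middle term, note that

$$
\|j_\eta*n\|_\infty\le C\eta^{-3/2}\|n\|_2\le Ct^{-13/8}.
$$

Moreover, (S15) with $p=\eta^2(1+\eta^2q^2)^{-2}$ gives

$$
\|\chi\,(j_\eta*n)\|_2^2\le2\|j_\eta*v\|_2^2+C\eta^2\|n\|_2^2\le C(1+\eta^{-2}\mathcal B).
$$

The middle term is therefore at most $Ct^{3/16}(\varepsilon+\mathcal B)$ in magnitude. Altogether,

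$$
\frac{\varepsilon^2}2\big(I[n_\chi]-I[j_\eta*n_\chi]\big)+(1-o(1))\,\mathcal B+\tfrac25\mathcal L\le b\eta^2\!\int n_\chi+\delta\!\int v^2+o(\varepsilon).\tag{S16}
$$

**The attraction is negligible.** Put $A=\ln^{1/4}(1/t)$, $r=t/A$ and $v_A=\chi\min(n,A/t)$. Then

$$
\delta\int v^2\le\delta\int v_A^2+CA^{-1/2}\mathcal L,\qquad\|\nabla v_A\|_2^2\le\frac{CA}t\,\big(I[n_\chi]+1\big).
$$

Define

$$
Q(r)=\int\frac{d^3k}{(2\pi)^3}e^{-r^2q^2}|\hat v|^2=\frac1{4\pi r^2}\int dz\iint e^{-|\mathbf x-\mathbf x'|^2/4r^2}v(\mathbf x,z)\,v(\mathbf x',z).
$$

Since $0\le v_A\le v$ and $1\le e^{-r^2q^2}+r^2q^2$, we have

$$
\int v_A^2\le Q(r)+r^2\|\nabla v_A\|_2^2 .
$$

Because $v\ge0$, the function $r^2Q(r)$ is nondecreasing. We apply (S15) with $p(q)=\int_r^\eta e^{-r'^2q^2}r'dr'$, for which $\int p\,d^2q=\pi\ln(\eta/r)$. This gives

$$
r^2Q(r)\ln\frac\eta r\le\int_r^\eta Q(r')\,r'dr'\le C\mathcal B+Ct^2\ln\frac\eta r .
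$$

Now $\delta=\kappa A^2r^2$ and $\ln(\eta/r)\ge cA^4$. Collecting the estimates,

$$
\delta\int v^2\le C\Big[\frac{\mathcal L}{\sqrt A}+\frac{\varepsilon^2I[n_\chi]}{A}+\frac{\mathcal B}{A^2}\Big]+o(\varepsilon).\tag{S17}
$$

Take $\alpha=1$ in (S16). We use $\varepsilon^2I[j_\eta*n_\chi]\le C\varepsilon$ and absorb (S17) into the left side. This shows that $\varepsilon^2I[n_\chi]+\mathcal B+\mathcal L=O(\varepsilon)$. Inserting this bound back into (S17), we obtain

$$
I[n_\chi]\le C/\varepsilon,\qquad\delta\int v^2=o(\varepsilon).\tag{S18}
$$

These two statements do not involve $\alpha$.

**Strong convergence.** Return to (S16) with any fixed $\alpha$. Its first term is nonnegative. By (S18), the weak convergence of $n$, and (S6),

$$
\limsup\frac{\mathcal B}{b\eta^2}\le\int\chi^2n_0=\|\partial_z(\chi n_0)\|_2^2 .
$$

The functions $(\hat U_\eta/b\eta^2)^{1/2}k_z\hat v$ converge pointwise to $k_z\widehat{\chi n_0}$. By the last inequality their norms do not exceed that of the limit asymptotically, so they converge in $L^2$.

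The multiplier $\hat j_\eta\,(b\eta^2/\hat U_\eta)^{1/2}$ is uniformly bounded and tends to one. Hence $\partial_z(j_\eta*v)\to\partial_z(\chi n_0)$ in $L^2$. Integrating along vertical lines from the region $Z+1<z<Z+2$, and using (S14), we find $j_\eta*v\to\chi n_0$ in $L^1$.

Finally, (S18) gives

$$
\|v-j_\eta*v\|_1\le\eta\|\nabla v\|_1\le\eta\,\big(2\sqrt{I[n_\chi]}+C\big)\le C\alpha+o(1),
$$

with $C$ independent of $\alpha$. Letting $\alpha\to0$ proves $\chi n\to\chi n_0$ in $L^1$. This is Result 2(iii).

## D. Narrow and wide boxes

**Distribution along the wall.** Let $L\to0$ and write $\mathbf x=L\mathbf y$. Define $\nu_k(d\mathbf y)=\int e^{-ikz}\nu(d\mathbf y,dz)$. This is a complex measure of total variation at most one. Its total mass is $\hat P(k)$, where $P$ is now the vertical marginal of $\nu$. We have

$$
D[\nu]=\frac1{8\pi^2}\int dk\,k^2\,Y_{L|k|}[\nu_k],
$$

where $Y_p$ is the planar energy with kernel $K_0(p|\mathbf y-\mathbf y'|)$. The product of $\xi$ with a fixed Gaussian in $z$ shows that

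$$
\mathcal F_0\le C\ln(1/L).\tag{S19}
$$

For $p\le1$ and bounded distances $d$, one has $K_0(pd)=-\ln d+\ln(2/p)-\gamma_E+O(p)$, with $\gamma_E$ Euler's constant. The logarithmic potential of $\xi$ is constant on $\overline\Omega_1$ [11]. Therefore

$$
Y_p[\nu_k]-|\hat P(k)|^2Y_p[\xi]=\mathcal I[\nu_k-\hat P(k)\xi]+O(p).
$$

We compare $\nu$ with $\xi\otimes(P*\vartheta_\eta)$. Here $\vartheta_\eta$ is an even probability density of variance $O(\eta^2)$, whose Fourier transform is supported in $|k|\le1/\eta$. Minimality gives

$$
\int_{|k|<1/\eta}k^2\,\mathcal I[\nu_k-\hat P\xi]\,dk\le C(\eta^2+L\eta^{-4}).
$$

For $\eta=L^{1/6}$ the right side is $O(L^{1/3})$.

Let $\varphi\in C_c^\infty(\mathbb R^2)$ and $G(k)=\int\varphi\,d(\nu_k-\hat P\xi)$. The measure $\nu_k-\hat P\xi$ is neutral, so $|G|^2\le C\|\nabla\varphi\|_2^2\,\mathcal I[\nu_k-\hat P\xi]$. By (S19), $|G'|\le C\sqrt{\ln(1/L)}$. Equation (S8) then gives $G(0)\to0$, which is the convergence of the column density to $\xi$.

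**Depletion of the bulk.** Put $\phi=\phi_\nu$. On each cap, $\partial_z\phi=u=\mu-z^2/2$, so $\phi$ is a cubic polynomial in $z$. The equivalence of norms on such polynomials gives

$$
\int_{\rm cap}\phi^2dz\ge c\,h^3\big[(\mu-z_c^2/2)^2+h^4\big].
$$

Let $A=1+\sqrt{2\mu+2}$. For every cap not contained in $|z|\le A$, the bracket is at least one. The other caps on a given line have total mass at most $2A^3/3$. Hence

$$
1-f\le\tfrac23A^3|\Omega|+C\int_{\Omega\times\mathbb R}\phi^2 .
$$

Splitting the horizontal Fourier integral at $q=1/L$ gives

$$
\int_{\Omega\times\mathbb R}\phi^2\le CL^2\ln(1/L)\,\|\phi\|_{H^1}^2 .
$$

Since $|\hat\nu|\le1$, we also have $\|\phi\|_{H^1}^2\le C(1+D[\nu])$. Equation (13) now follows from $\mu\le2\mathcal F_0$ and (S19).

**Wide boxes.** Let $L\to\infty$, and rescale $\mathbf x$ by $L$ and $z$ by $L^{-2/3}$. Then $L^{4/3}\mathcal F$ keeps the form (4) on $\Omega_1$, with the weight $k_z^2/(k_z^2+L^{-10/3}q^2)$. This weight increases to one.

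By tightness and Fatou's lemma, every weak limit of the minimizers minimizes $\frac12\int(z^2n+n^2)$. The unique minimizer of this functional is a parabola in $z$, independent of $\mathbf y$. It gives zero mass to the closed set $\partial\Omega_1\times\mathbb R$, so $f\to0$. This completes Result 3.

## E. Fixed dipolar strength

We use a laminated trial state, as is standard in micromagnetics [14]. By (S3) and truncation in $z$, there is a smooth normalized density $\rho$, compactly supported inside the box, with $\mathcal F[\rho]$ arbitrarily close to $\mathcal F_0$. Take $\lambda$ so small that $n_*\ge\max\rho$.

Let $\{Mx_1\}$ denote the fractional part of $Mx_1$. Define $\rho_M=n_*$ where $\{Mx_1\}<\rho/n_*$, and $\rho_M=0$ elsewhere. The Lipschitz function

$$
\Gamma_M=\min\big(n_*\{Mx_1\},\rho\big)-\rho\,\{Mx_1\}
$$

satisfies

$$
\big|M(\rho_M-\rho)-\partial_1\Gamma_M\big|\le|\partial_1\rho|,\qquad|\partial_z\Gamma_M|\le|\partial_z\rho| .
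$$

We have $D[\partial_1\Gamma_M]\le\frac12\|\partial_z\Gamma_M\|_2^2$, and $D\le\frac12\|\cdot\|_2^2$ in general. It follows that $D[\rho_M-\rho]=O(M^{-2})$, and that $\rho_M\to\rho$ weakly. By (6), $W(\rho_M)+\beta\rho_M=0$.

Smoothing $\sqrt{\rho_M}$ and normalizing it makes $I$ finite and changes the other terms arbitrarily little. Therefore

$$
\limsup_{\varepsilon\to0}\,(\min\mathcal E+\beta)\le\mathcal F[\rho].
$$

For a ground state, (6) also gives

$$
\mathcal E[n]+\beta\ge\mathcal F[n]+\beta\int n\,\big(1-\sqrt{n/n_*}\big)^2 .
$$

As $\lambda\to0$, we have $\beta\to\infty$ and we may let $\mathcal F[\rho]\to\mathcal F_0$. The ground states then form a minimizing sequence for $\mathcal F$, and the last integral tends to zero. This proves Result 4.
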